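\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cspan}{\overline{\operatorname{span}}}
\DeclareMathOperator{\dist}{dist}

\title[Ball coverings without differentiability]{Ball coverings under every equivalent norm:\\ a short proof without differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Shen and Smith proved that a G\^ateaux differentiability space with the countable separation property has the ball-covering property under every equivalent norm. We give a two-paragraph proof which uses only the Hahn--Banach theorem and shows that the differentiability hypothesis is unnecessary. We also prove their results on $C(K)$-spaces directly, under weaker hypotheses. The argument can be reversed: a Banach space has the ball-covering property under every equivalent norm if and only if it contains no basic sequence of length $\omega_1$. As an application we solve their problem on separable scattered compact spaces.
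\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are real and compact spaces are Hausdorff. A Banach space $X$ has the \emph{ball-covering property} (BCP) if its unit sphere is covered by countably many open balls $B(x_n,r_n)$ with $r_n\le\norm{x_n}$ \cite{Cheng}. It has the \emph{uniform} BCP (UBCP) if one can also arrange that $\sup_n r_n<\infty$ and $\inf_n(\norm{x_n}-r_n)>0$. It has the \emph{renorming-stable} BCP (RBCP) if it has the BCP under every equivalent norm.

A set $F\subseteq X^*$ is \emph{total} if $\bigcap_{f\in F}\ker f=\{0\}$. The dual $X^*$ is $w^*$-separable if and only if it contains a countable total set. The space $X$ has the \emph{countable separation property} (CSP) if every total subset of $X^*$ has a countable total subset \cite{Tal}. It has Corson's \emph{property} (C) if every family of closed convex subsets with empty intersection has a countable subfamily with empty intersection.

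\subsection*{Previous results}
Cheng, Kato and Zhang \cite[Question 5.49]{CKZ} asked whether every space with the RBCP is separable. Liu, Shen and Smith \cite{LSS} showed that the answer is no. Their main theorem \cite[Theorem 2.2]{LSS} reads:
\begin{quote}
\emph{Every G\^ateaux differentiability space with the CSP has the RBCP.}
\end{quote}
Here $X$ is a G\^ateaux differentiability space (GDS) if every continuous convex function on $X$ is G\^ateaux differentiable on a dense set. Their proof, the only one we know of, passes from smooth points to $w^*$-exposed points of the dual ball by \v{S}mulyan's lemma. It then quotes Cheng's theorem that a countable total set of $w^*$-exposed points yields a ball covering (see \cite[Proposition 2.1]{LSS}).

To obtain non-separable examples, they prove that $C(K)$ has the RBCP whenever $K$ is a separable, countably tight, totally disconnected Radon--Nikod\'ym compact space \cite[Theorem 2.5]{LSS}. This step uses four further results: the embedding of such $K$ in a countable product of scattered spaces \cite{Arv}, Pol's theorem on property (C) for such products, Pol's dual characterization of (C) \cite{Pol}, and the theorem that Asplund generated spaces are weak Asplund.

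\subsection*{What is new}
Our main contribution is a short, self-contained proof of the following stronger form of their main theorem.

\begin{theorem}\label{thm:main}
Every Banach space with the CSP has the RBCP.
\end{theorem}

The same argument gives the other main results of \cite{LSS}, with none of the tools listed above.

\begin{corollary}\label{cor:C}
If $X$ has property \textup{(C)}, the following are equivalent: \textup{(i)}~$X$ has the RBCP; \textup{(ii)}~some equivalent norm on $X$ has the BCP; \textup{(iii)}~$X^*$ is $w^*$-separable.
\end{corollary}

\begin{theorem}\label{thm:CK}
Let $K$ be compact. Assume either that $C(K)$ has property \textup{(C)}, or that $K$ is Radon--Nikod\'ym and countably tight. The following are equivalent: \textup{(i)}~$C(K)$ has the RBCP; \textup{(ii)}~the supremum norm has the BCP; \textup{(iii)}~the supremum norm has the UBCP; \textup{(iv)}~$K$ has a countable $\pi$-base; \textup{(v)}~$K$ is separable.
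\end{theorem}

These are Corollaries 2.3 and 2.4 and Theorem 2.5 of \cite{LSS}, with the hypotheses ``GDS'' and ``totally disconnected'' deleted. Section~\ref{sec:converse}, which is not needed for any of this, characterizes the RBCP and answers \cite[Problem 4.2]{LSS} in the negative.

\subsection*{Sources of the ideas}
The link between the BCP and Birkhoff--James orthogonality, inequality \eqref{eq:BJ} below, is known; see \cite[Proposition 2.2]{CLL} and \cite{MPSS}. Stronger inequalities of this kind were iterated in \cite[Proposition 23]{GLM} and \cite[Proposition 3.2]{CLL} to produce copies of $\ell_1(\omega_1)$. Talponen \cite{Tal} showed that CSP spaces contain no uncountable Markushevich basic sequence, and Step 2 below is an easy case of this. Our observation is that these elementary ideas fit together. All of them are proved here.

\section{Proof of the main theorem}\label{sec:main}

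Given vectors $(e_\alpha)_{\alpha<\omega_1}$, we always write
\[
Y_\alpha=\cspan\{e_\beta:\beta<\alpha\},\qquad Z_\alpha=\cspan\{e_\beta:\alpha\le\beta<\omega_1\}.
\]
They form an \emph{$\omega_1$-basic sequence} with constant $M$ if they are non-zero and
\begin{equation}\label{eq:basic}
\norm{y}\le M\norm{y+z}\qquad(\alpha<\omega_1,\ y\in Y_\alpha,\ z\in Z_\alpha).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The CSP is unaffected by equivalent renorming. So it suffices to show that if $X$ fails the BCP, then it fails the CSP.

\smallskip
\emph{Step 1: $X$ contains an $\omega_1$-basic sequence.}
Let $\alpha<\omega_1$ and suppose that $e_\beta$ has been chosen for all $\beta<\alpha$. Let $D$ be a countable dense subset of $Y_\alpha$. The balls $B(d,\norm d)$, $d\in D\setminus\{0\}$, do not cover the unit sphere, so there is a unit vector $e_\alpha$ with $\norm{d-e_\alpha}\ge\norm d$ for all $d\in D$. By density and scaling,
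\begin{equation}\label{eq:BJ}
\norm{y+te_\alpha}\ge\norm y\qquad(y\in Y_\alpha,\ t\in\mathbb R).
\end{equation}
This defines $(e_\alpha)_{\alpha<\omega_1}$. If $y\in Y_\alpha$ and $\alpha\le\beta_1<\dots<\beta_n$, then \eqref{eq:BJ} gives
\[
\norm y\le\norm{y+t_1e_{\beta_1}}\le\dots\le\norm{y+t_1e_{\beta_1}+\dots+t_ne_{\beta_n}}.
\]
Hence \eqref{eq:basic} holds with $M=1$.

\smallskip
\emph{Step 2: $X$ fails the CSP.}
Every $x\in Z_0$ lies in the closed span of countably many $e_\beta$, and so in some $Y_\alpha$. If also $x\in Z_\alpha$, then \eqref{eq:basic} with $y=x$ and $z=-x$ gives $x=0$. Thus
\begin{equation}\label{eq:tails}
\bigcap_{\alpha<\omega_1}Z_\alpha=\{0\}.
\end{equation}
By the Hahn--Banach theorem, the increasing union $\bigcup_{\alpha<\omega_1}Z_\alpha^\perp\subseteq X^*$ is total. Any countable subset of it lies in a single $Z_\alpha^\perp$, so it vanishes at $e_\alpha$ and is not total.
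\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let the balls $B(x_n,r_n)$ witness the BCP, and choose norm-one functionals $f_n$ with $f_n(x_n)=\norm{x_n}$. Then $f_n>0$ on $B(x_n,r_n)$, so $\{f_n\}$ is total.

(iii)$\Rightarrow$(i). Suppose that some equivalent norm fails the BCP, and take $(e_\alpha)$ from Step 1. Some member $f$ of a countable total set is non-zero at uncountably many $e_\alpha$. The closed convex sets $Z_\alpha\cap f^{-1}(1)$, $\alpha<\omega_1$, are then non-empty and decreasing. Their intersection is empty by \eqref{eq:tails}, which contradicts (C).
\end{proof}

\section{Spaces of continuous functions}\label{sec:CK}

A topological space is \emph{countably tight} if every point in the closure of a set $A$ is in the closure of a countable subset of $A$. A \emph{$\pi$-base} is a family of non-empty open sets such that every non-empty open set contains one of them.

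We use the standard intrinsic description of Radon--Nikod\'ym compact spaces, due to Namioka \cite{Nam}. They are the compact spaces $K$ carrying a metric $\rho$ which is lower semicontinuous on $K\times K$ and \emph{fragments} $K$: every non-empty subset of $K$ has non-empty relatively open subsets of arbitrarily small $\rho$-diameter. If $K$ is scattered, the discrete metric will do.

We need two routine lemmas. The first is due to Malykhin \cite{Mal}.

\begin{lemma}\label{lem:product}
If $K$ and $L$ are compact and countably tight, then so is $K\times L$.
\end{lemma}

\begin{proof}
Call a set \emph{$\omega$-closed} if it contains the closures of its countable subsets. Countable tightness means exactly that $\omega$-closed sets are closed. Let $A\subseteq K\times L$ be $\omega$-closed and let $(s,t)\notin A$. The section $\{t':(s,t')\in A\}$ is $\omega$-closed, hence closed, so it misses some closed neighbourhood $V$ of $t$. By compactness, the projection $P$ of $A\cap(K\times V)$ to $K$ is $\omega$-closed, hence closed, and $s\notin P$. So $(K\setminus P)\times V$ is a neighbourhood of $(s,t)$ missing $A$.
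\end{proof}

\begin{lemma}\label{lem:discrete}
Let $K$ be Radon--Nikod\'ym compact and let $\varepsilon>0$. Every uncountable subset of $C(K)$ contains an uncountable set $E$ with the following property. For each $\mu\in C(K)^*$ there is a finite rational linear combination $\nu$ of Dirac measures such that
\[
|\mu(f)-\nu(f)|\le\varepsilon(\norm\mu+1)\qquad(f\in E).
\]
\end{lemma}

\begin{proof}
For each $f\in C(K)$, the lower semicontinuous metric $\rho$ has a positive lower bound on the compact set $\{(s,t):|f(s)-f(t)|\ge\varepsilon\}$. So we can choose an uncountable $E$ and an integer $m\ge1$ such that every $f\in E$ has norm at most $m$, and oscillation at most $\varepsilon$ on all sets of $\rho$-diameter at most $1/m$. Call such sets \emph{small}.

Given $\mu$, take a maximal disjoint family $(B_i)$ of small Borel sets of positive $|\mu|$-measure. It is countable, and it covers $K$ up to a null set. Indeed, otherwise its union would miss a compact set of positive measure. The support of the restriction of $|\mu|$ to that set has a small non-empty relatively open subset, and we could add this subset to the family.

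Choose $t_i\in B_i$. Then $|\mu(f)-\sum_i\mu(B_i)f(t_i)|\le\varepsilon\norm\mu$ for $f\in E$. Finally, replace the coefficients $\mu(B_i)$ by a finitely supported rational sequence at $\ell_1$-distance at most $\varepsilon/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CK}]
(v)$\Rightarrow$(i). The Dirac measures at the points of a countable dense set form a total set. So if $C(K)$ has (C), Corollary~\ref{cor:C} applies.

Now let $K$ be Radon--Nikod\'ym and countably tight. We use Arhangel'ski\u{\i}'s classical free-sequence argument. Suppose that $C(K)$ fails the RBCP. By Step 1 it contains an $\omega_1$-basic sequence $(e_\alpha)$, with some constant $M$ for the supremum norm. Since $K$ is separable, there is $d\in K$ with $e_\alpha(d)\neq0$ for uncountably many $\alpha$. Rescaling and passing to uncountable subsequences preserve \eqref{eq:basic}. So we may assume that $e_\alpha(d)=1$ for all $\alpha$, and that $E=\{e_\alpha:\alpha<\omega_1\}$ is as in Lemma~\ref{lem:discrete} with $\varepsilon=1/(3M+3)$.

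By \eqref{eq:basic}, the functional $y+z\mapsto y(d)$ on $Y_\alpha\oplus Z_\alpha$ has norm at most $M$. Extend it to $C(K)$ with the same norm and apply the lemma. We obtain a finite rational combination $\nu_\alpha$ of Dirac measures with
\begin{equation}\label{eq:free}
\nu_\alpha(e_\beta)\ge\tfrac23\quad(\beta<\alpha),\qquad
\nu_\alpha(e_\beta)\le\tfrac13\quad(\beta\ge\alpha).
\end{equation}
For all $\alpha$ in some uncountable set $I$, these combinations have the same list of coefficients $q_1,\dots,q_n$. Thus there are points $t_\alpha\in K^n$, $\alpha\in I$, such that $\nu_\alpha(e_\beta)=\varphi_\beta(t_\alpha)$ for all $\beta$, where
\[
\varphi_\beta(s_1,\dots,s_n)=q_1e_\beta(s_1)+\dots+q_ne_\beta(s_n)
\]
is continuous on $K^n$. By compactness, some $t\in K^n$ lies in the closure of $\{t_\alpha:\alpha\in I,\ \alpha>\beta\}$ for every $\beta<\omega_1$. By \eqref{eq:free}, $\varphi_\beta(t)\ge2/3$ for every $\beta$. By Lemma~\ref{lem:product}, however, $t$ lies in the closure of $\{t_\alpha:\alpha\in I,\ \alpha\le\beta\}$ for some $\beta<\omega_1$. Then $\varphi_\beta(t)\le1/3$, a contradiction.

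\smallskip
The implications (i)$\Rightarrow$(ii), (iii)$\Rightarrow$(ii) and (iv)$\Rightarrow$(v) are trivial. The remaining two hold for every compact $K$ by \cite[Theorem 2.1]{LLLZ}; we include the short proofs.

(ii)$\Rightarrow$(iv). Let $g_n$ be the centres of a ball covering, and put $V_{n,k}=\{|g_n|>\norm{g_n}-1/k\}$. Given a non-empty open set $U$, take a norm-one function $u$ vanishing off $U$. For some $n$ and $k$ we have $\norm{g_n-u}<\norm{g_n}-1/k$, and then $V_{n,k}\subseteq U$.

(iv)$\Rightarrow$(iii). Let $(U_n)$ be a $\pi$-base, and choose norm-one functions $u_n\ge0$ vanishing off $U_n$. If $\norm f=1=\max f$ and $U_n\subseteq\{f>1/2\}$, then $\norm{2u_n-f}\le3/2$. So the balls $B(\pm2u_n,7/4)$ cover the unit sphere.
\end{proof}

\begin{example}[{\cite[Example 3.1]{LSS}}]
Let $\mathcal A$ be an uncountable almost disjoint family of infinite subsets of $\omega$. Topologize $\omega\sqcup\mathcal A$ so that the points of $\omega$ are isolated and each $A\in\mathcal A$ has the basic neighbourhoods $\{A\}\cup(A\setminus F)$, $F$ finite. Its one-point compactification $K$ is scattered and separable. It is countably tight, because every point other than $\infty$ has a countable neighbourhood and every sequence of distinct points of $\mathcal A$ converges to $\infty$. So $C(K)$ has the RBCP. The indicator functions of the sets $\{A\}\cup A$ are at mutual distance $1$, so $C(K)$ is not separable. This recovers the negative answer to the question of Cheng, Kato and Zhang.
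\end{example}

\section{The converse, and a problem of Liu, Shen and Smith}\label{sec:converse}

Step 1 loses no information. Call $G\subseteq X^*$ \emph{norming} if $N_G(x)=\sup_{g\in G}|g(x)|$ is an equivalent norm on $X$. The next theorem says that the RBCP is exactly the CSP restricted to norming sets. The expression $\sup_\alpha\dist(x,Z_\alpha)$ in its proof also appears in \cite{Tal}.

\begin{theorem}\label{thm:char}
For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has the RBCP;
\item[(b)] every norming subset of $X^*$ has a countable total subset;
\item[(c)] $X$ contains no $\omega_1$-basic sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(a) is Step 1.

(a)$\Rightarrow$(b). Let $G$ be norming, and let $x_n$ be the centres of a ball covering for $N_G$. Choose a countable $G_0\subseteq G$ with $N_G(x_n)=\sup_{g\in G_0}|g(x_n)|$ for all $n$. If $G_0$ vanishes at $e$, then $N_G(x_n-e)\ge N_G(x_n)$ for all $n$. This is impossible when $N_G(e)=1$, so $G_0$ is total.

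(b)$\Rightarrow$(c). Suppose that $(e_\alpha)$ is an $\omega_1$-basic sequence with constant $M$. Let $G$ be the union of the closed unit balls of the spaces $Z_\alpha^\perp$. As in Step 2, $G$ has no countable total subset. By the Hahn--Banach theorem, $N_G(x)=\sup_\alpha\dist(x,Z_\alpha)\le\norm x$.

Let $N_G(x)<r$. Choose $y\in Z_0$ with $\norm{x-y}<r$, then $\alpha$ with $y\in Y_\alpha$, and then $z\in Z_\alpha$ with $\norm{x-z}<r$. By \eqref{eq:basic}, $\norm y\le M\norm{y-z}<2Mr$, so $\norm x<(2M+1)r$. Hence
\begin{equation}\label{eq:norming}
\norm x\le(2M+1)\sup_{\alpha<\omega_1}\dist(x,Z_\alpha)\qquad(x\in X).
\end{equation}
Thus $G$ is norming, and (b) fails.
\end{proof}

Problem 4.2 of \cite{LSS} asks whether $C(K)$ has the RBCP for every separable scattered compact space $K$. The authors also ask about the special case in which $K$ is a compactification of $\omega$ with remainder $[0,\omega_1]$. Such compactifications exist in ZFC \cite{FR}; they are separable and scattered, but not countably tight. The two questions have opposite answers.

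\begin{theorem}\label{thm:problem}
Let $K$ be a compactification of the discrete space $\omega$ whose remainder $R=K\setminus\omega$ is homeomorphic to $[0,\omega_1]$. Let $L$ be the one-point compactification of the topological sum $\bigsqcup_{k\ge1}K^k$.
\begin{enumerate}
\item[(a)] $L$ is separable and scattered, but $C(L)$ fails the RBCP.
\item[(b)] $C(K)$ has the RBCP.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Separability and scatteredness pass to finite products, countable sums and one-point compactifications. Let $p\in R$ correspond to $\omega_1$, and put $A=R\setminus\{p\}$. Then $p$ is in the closure of $A$, but not in the closure of any countable subset of $A$. Let $G\subseteq C(L)^*$ consist of the functionals
\[
\delta_{(x,a)}\quad\text{and}\quad\delta_x-2\delta_{(x,p)}\qquad(k\ge1,\ x\in K^k,\ a\in A).
\]
For $f\in C(L)$ and $x\in K^k$, continuity gives $|f(x,p)|\le N_G(f)$. Therefore
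\[
|f(x)|\le|f(x)-2f(x,p)|+2|f(x,p)|\le3N_G(f).
\]
So $\frac13\norm f\le N_G(f)\le3\norm f$, and $G$ is norming.

A countable set $G_0\subseteq G$ involves only countably many points $a\in A$. Choose a continuous $u\colon K\to[0,\frac12]$ which vanishes at these points and has $u(p)=\frac12$. Put
\[
f(x_1,\dots,x_k)=u(x_1)\cdots u(x_k),\qquad f(\infty)=0.
\]
Since $|f|\le2^{-k}$ on $K^k$, this is a non-zero element of $C(L)$. Every member of $G_0$ vanishes at $f$. By Theorem~\ref{thm:char}, $C(L)$ fails the RBCP.

\smallskip
(b) Suppose that $C(K)$ contains an $\omega_1$-basic sequence with constant $M$. The subspace $J=\{x\in C(K):x|_R=0\}$ is isometric to $c_0$, hence separable. For each $x$, the function $\alpha\mapsto\dist(x,Z_\alpha)$ is non-decreasing on $\omega_1$, hence eventually constant. Applying \eqref{eq:norming} to a countable dense subset of $J$, we find a single $\alpha$ such that $\norm x\le(2M+1)\dist(x,Z_\alpha)$ for all $x\in J$. For $z\in Z_\alpha$ and $x\in J$ it follows that $\norm z\le\norm{z-x}+\norm x\le(2M+2)\norm{z-x}$. Thus
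\[
\norm z\le(2M+2)\dist(z,J)=(2M+2)\norm{z|_R}\qquad(z\in Z_\alpha).
\]
By the Hahn--Banach theorem, each functional $z\mapsto z(n)$, $n\in\omega$, is represented on $Z_\alpha$ by a Radon measure on $R$ of norm at most $2M+2$. Radon measures on $[0,\omega_1]$ have countable support, so all these measures are carried by one countable compact set $S\subseteq R$. Consequently
\[
\norm z=\sup_{n\in\omega}|z(n)|\le(2M+2)\norm{z|_S}\qquad(z\in Z_\alpha).
\]
So $Z_\alpha$ embeds in $C(S)$ and is separable. It is then contained in some $Y_\beta$ with $\beta\ge\alpha$. This gives $e_\beta\in Y_\beta$, contradicting \eqref{eq:basic}. By Step 1, $C(K)$ has the RBCP.
\end{proof}

Part (a) shows that countable tightness cannot be deleted from Theorem~\ref{thm:CK}. Part (b) shows that it is nevertheless not a necessary condition for the RBCP.

\end{document}
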